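# Nonlinear Wave Chaos: Statistics of Harmonic Fields with Many Nonlinear Elements and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Ott, Antonsen and Anlage showed that the second harmonic power from one frequency doubler in a chaotic cavity is a product of two fluctuating transmissions. Their model needs a single circuit that does not act back on the fundamental. We remove both restrictions. For any number of one-way doublers we give an exact moment formula that contains the product law. We then solve the problem with full feedback for a cavity with many ports, terminated by nonlinear loads of incremental gain below one, such as resistive diodes. We prove that the harmonics at a receiving port are independent Gaussian fields whose powers obey a closed nonlinear balance equation. For $M$ ports the error is at most of order $(\ln M)^{3/2}/\sqrt M$, uniformly in the cavity loss and without weak nonlinearity. For piecewise linear diodes we reduce the whole harmonic spectrum to a quadrature. At low loss the power in the $n$th harmonic falls as $n^{-7/3}$.

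**An irradiated enclosure that contains electronics usually contains many nonlinear junctions. Each junction depletes the driving tone and radiates harmonics. These reverberate, reach the other junctions, and are mixed again. Existing wave chaos models of harmonic generation leave out this loop. Here the loop is kept, and the statistics are derived from random matrix theory with an error bound. The inputs are the characteristics of the elements and one loss figure per harmonic. Nothing is fitted.**

## I. Introduction

The Random Coupling Model (RCM) describes linear fields in chaotic enclosures by combining random matrix theory with the measured properties of the ports [1]. Zhou et al. [2] extended it to harmonic generation by attaching an active frequency doubler to a microwave billiard. They modeled the system as two linear cavities in cascade, and their Monte Carlo histograms matched the measured second harmonic power. The cascade applies because filters and an isolator make the circuit one-way.

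Related work has similar restrictions. The same authors later studied a diode at the driving port [3]. That treatment concerns the fundamental, uses a fitted radiation efficiency, and requires high loss. Wang et al. [4] analyzed a random matrix model with one nonlinear defect at one frequency. Reverberation chamber data for one and two devices have been fitted by Double Weibull laws [5]. Theories of distributed nonlinearity use diagrammatic approximations or assume Gaussian fields, and they omit harmonics [6–8]. To our knowledge, the harmonic statistics of a chaotic cavity with many mutually interacting nonlinear elements have not been derived.

In this work we derive them. The proof draws on the theory of message passing algorithms. Revealing a random matrix one product at a time is due to Bolthausen and to Bayati and Montanari [9], and was extended to Haar matrices in Ref. [10]. We follow Li and Wei [11] in writing the iterates as adaptive combinations of a few Gaussian vectors and applying uniform concentration. Two further steps are needed here. Reciprocity correlates successive passages through the cavity, and we show that time invariance of the loads suppresses this effect. An experiment also reads a single port, which requires a much finer estimate than an average over ports.

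## II. Background and Setup

Consider a reciprocal cavity with $M$ ports, and retain the harmonics $n=1,\dots,K$ of the drive. Direct current and higher harmonics leave the nonlinear elements without returning. We neglect short orbits and count the reactance and mismatch of each port as part of its load. The cavity is then described by $S_n=(\xi_n-1)(\xi_n+1)^{-1}$, where $\xi_n$ is the normalized RCM impedance at harmonic $n$.

In the random matrix description of absorption [12], $S_n$ is a block of a larger symmetric unitary matrix. Its distribution is invariant under $S_n\to VS_nV^{\mathsf T}$ for every unitary $V$. Hence

$$S_n=U_nD_nU_n^{\mathsf T},\tag{1}$$

where $U_n$ is Haar distributed on $U(M)$ and is independent of the diagonal matrix $D_n$, whose entries lie in $[0,1]$. As in Ref. [2], we take different harmonics to be independent.

Below, the $D_n$ are fixed and arbitrary, and $\langle\cdot\rangle$ denotes an average. The loss will enter only through the mean reflectance $\tau_n=M^{-1}\operatorname{tr}S_n^\dagger S_n$. For uniform loss with RCM loss parameter $\alpha_n$, the large-$M$ expansion in Eqs. (29) and (31) of Ref. [12] gives

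$$\tau_n=\frac{M}{M+4\pi\alpha_n},\tag{2}$$

with corrections and fluctuations of order $1/M$. Our proofs use $\tau_n$ itself and do not rely on Eq. (2).

## III. Model

Let $a_{nj}$ and $b_{nj}$ be the waves entering and leaving the cavity at harmonic $n$ and port $j$, normalized so that $|b_{nj}|^2$ is a power. We write $b_n\in\mathbb C^M$ for one harmonic at all ports, and $b[j]\in\mathbb C^K$ for all harmonics at one port. The norm $|\cdot|$ is Euclidean. The steady state obeys

$$b_n=S_na_n,\qquad a[j]=F_j(b[j])+s[j].\tag{3}$$

Here $s$ is the source, with power $P_n=|s_n|^2$ at harmonic $n$. The load $F_j:\mathbb C^K\to\mathbb C^K$ has components $F_{jn}$, and the loads may all differ. We require two properties.

**(A) Incremental gain below one.** $F_j(0)=0$ and $|F_j(x)-F_j(y)|\le q|x-y|$, with $q<1$.

**(B) Time invariance.** $F_j$ commutes with the time shifts $x_n\mapsto e^{in\theta}x_n$.

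A nonlinear resistor on a port of radiation resistance $R_0$ reflects the waveform $x(\theta)=\sqrt2\,\mathrm{Re}\sum_nx_ne^{in\theta}$ into $f(x(\theta))$. At differential resistance $R$ the slope is $f'=(R-R_0)/(R+R_0)$. By Parseval's identity, (A) and (B) hold at every drive level if $R$ stays between two positive constants. This is the case for a diode with series resistance and leakage.

A saturating one-way doubler with finite incremental gain is also covered. Rescaling all second harmonic amplitudes leaves $S_2$ unchanged and brings that gain below one.

By (A), Eq. (3) is the fixed point problem of a contraction. Every realization therefore has exactly one steady state.

To state the prediction, let $g_\sigma=(\sigma_1\gamma_1,\dots,\sigma_K\gamma_K)$, where the $\gamma_n$ are independent standard complex Gaussians and $\sigma_n\ge0$. The **nonlinear power balance** is

$$\boxed{\;\sigma_n^2=\frac{\tau_n}{M}\Big[P_n+\sum_{j=1}^M\big\langle|F_{jn}(g_\sigma)|^2\big\rangle\Big],\qquad n=1,\dots,K.\;}\tag{4}$$

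With Eq. (2), it says that the power $(M+4\pi\alpha_n)\sigma_n^2$ lost to the ports and walls equals the power supplied by the source and the loads.

Write Eq. (4) as $\sigma=\mathcal A(\sigma)$. The reverse triangle inequality in mean square and (A) give

$$|\mathcal A(\sigma)-\mathcal A(\sigma')|\le q\,\langle|g_\sigma-g_{\sigma'}|^2\rangle^{1/2}=q|\sigma-\sigma'|.\tag{5}$$

Thus Eq. (4) has a unique solution, which can be found by iteration.

## IV. Results

We begin with the setting of Ref. [2], but with $L$ doublers. Each doubler absorbs a fundamental amplitude $x$ at its own input port and emits $\mu x^2$ at its own output port. All ports are matched. A further port supplies the pump power $P$, and another receives the second harmonic power $P_{2f}$.

**Proposition 1.** *Let $t_n$ be an off-diagonal entry of $S_n$, and let $X_1,\dots,X_L$ be independent exponential variables of mean one. For every $L$, every loss and every $k\ge0$,*

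$$\langle P_{2f}^k\rangle=(|\mu|P)^{2k}\,\langle|t_1|^{4k}\rangle\,\langle|t_2|^{2k}\rangle\,\frac{\big\langle(X_1^2+\dots+X_L^2)^k\big\rangle}{\Gamma(2k+1)}.\tag{6}$$

Since $P_{2f}$ is bounded, these moments determine its distribution. At $L=1$ the last factor is one, and we recover the product law of Ref. [2]. For general $L$, the ratio $\langle P_{2f}^2\rangle/\langle P_{2f}\rangle^2$ is the product law value multiplied by $(L+5)/6L$.

The main result includes feedback.

**Theorem 2.** *Let the loads satisfy (A) and (B), and let $\sum_nP_n\le P_0M$. Let port $M$ be a matched detector, so that $F_M=0$ and $s[M]=0$. Let $b$ solve Eq. (3) and let $\sigma$ solve Eq. (4). For each $p\ge1$ there is a constant $C$, depending only on $p,K,q,P_0$, such that the following hold for all $M\ge2$ and all $D_n$.*

*(a) The cavity ensemble and $g_\sigma$ can be constructed on one probability space so that*

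$$\big\langle|b[M]-g_\sigma|^p\big\rangle^{1/p}\le C\,\frac{(\ln M)^{3/2}}{\sqrt M}.\tag{7}$$

*(b) For any real 1-Lipschitz functions $\varphi_j$ on $\mathbb C^K$,*

$$\Big\langle\Big|\frac1M\sum_j\big[\varphi_j(b[j])-\langle\varphi_j(g_\sigma)\rangle\big]\Big|^p\Big\rangle^{1/p}\le C\,\frac{\ln M}{\sqrt M}.\tag{8}$$

By part (a), as $M\to\infty$ with $\sigma_2$ bounded away from zero, the received second harmonic power obeys

$$\Pr(P_{2f}>x)-e^{-x/\sigma_2^2}\to0 .$$

It also becomes independent of the received fundamental, however strong the nonlinearity. Part (b) describes the waves that strike the elements. Up to the logarithm, its rate is that of independent samples.

We next solve Eq. (4) for $L$ identical resistive elements, with the other ports matched and pump power $P$ at the fundamental. Suppose first that $f(x)=rx+\chi x^2+O(x^3)$. As $P\to0$,

$$\sigma_1^2\simeq\frac{P}{M/\tau_1-Lr^2},\qquad\sigma_2^2\simeq\frac{L\chi^2\sigma_1^4}{M/\tau_2-Lr^2}.\tag{9}$$

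The mean second harmonic power thus follows a square law, as in Ref. [2].

The opposite regime is that of the piecewise linear diode $f(x)=-q|x|$. Its forward and reverse resistances are $R_0(1\mp q)/(1\pm q)$. If $f$ differs from $-q|x|$ by a bounded function, Eq. (5) shows that $\sigma$ changes by a bounded amount. This case therefore gives the strong drive limit of such diodes.

**Proposition 3.** *Let $f(x)=-q|x|$ and $\tau_n=\tau>0$, and put $\kappa=q^2\tau L/M$. As $K\to\infty$, the solution of Eq. (4) converges to*

$$\sigma_n^2=\frac{\tau P}{M\lambda}\,\frac2\pi\int_0^\pi\cos\psi(\theta)\cos n\theta\,d\theta .\tag{10}$$

*Here $\psi(\theta)\in[0,\pi]$ and $\lambda\in(0,1)$ are uniquely determined by*

$$(1-\kappa)(1-\cos\psi)+\frac{2\kappa}{\pi}(\sin\psi-\psi\cos\psi)=\lambda(1-\cos\theta),\qquad\int_0^\pi\cos\psi\,d\theta=0.\tag{11}$$

*The spectrum has a limit as $\kappa\to1$. For $n\to\infty$,*

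$$\frac{M\sigma_n^2}{\tau P}\sim\begin{cases}\dfrac{8\kappa\sqrt\lambda}{\pi^2(1-\kappa)^{5/2}}\;n^{-4},&0<\kappa<1,\\[3mm]\dfrac{\sqrt3\,\Gamma(7/3)}{2\pi\lambda^{1/3}}\Big(\dfrac{3\pi}4\Big)^{2/3}n^{-7/3},&\kappa=1.\end{cases}\tag{12}$$

Every harmonic power, including the second, is now proportional to $P$. The two asymptotes in Eq. (12) intersect at $n$ of order $(1-\kappa)^{-3/2}$.

## V. Further Analysis and Discussion

The Combined Rayleigh and Double Weibull laws (see Refs. [2,5]) are broad because a single fluctuating amplitude is raised to a power. Equation (6) shows how additional elements remove that breadth. If $t_1$ and $t_2$ are Rayleigh distributed, then $\langle P_{2f}^2\rangle/\langle P_{2f}\rangle^2=2+10/L$. This falls from the Combined Rayleigh value 12 to the Rayleigh value 2.

Theorem 2 shows that the Rayleigh limit survives pump depletion and repeated mixing. It holds even with lossless walls, because the ports and loads then supply the damping. The limiting law has a standard deviation of $10\pi/(\sqrt6\ln10)\approx5.6$ dB, compared with 14–15 dB measured for one doubler [2].

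Feedback leaves its mark on the mean powers. A rectifier driven by a pure tone emits only even harmonics, whose powers fall as $n^{-4}$. In the cavity these harmonics return and are rectified again. This fills in the odd harmonics and, at low loss, flattens the spectrum to $n^{-7/3}$. That exponent refers to equal loss at all harmonics, with the limits taken in the order $M\to\infty$, $K\to\infty$, $\kappa\to1$, $n\to\infty$. For frequency dependent loss, Eq. (4) applies directly.

The results have limits:

- The bound (7) is useful only for large $M$. With few ports, our exact result is Proposition 1, which excludes feedback.
- Condition (A) excludes multistable loads, and the detector must be matched.
- Equation (1) and the independence of the $U_n$ are modeling assumptions, as in Ref. [2].
- The predictions have not been tested by experiment or simulation.

## VI. Conclusions

The product law for one doubler extends exactly to any number of doublers. In a cavity with many ports, the nonlinear problem with feedback reduces to the $K$ equations (4), with a proven error that is uniform in the loss. These equations give the joint distribution of the received harmonics, the passage from quadratic to linear growth of the second harmonic, and a power law harmonic cascade.

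## VII. Supplemental Material

The supplement after the references contains (S-I) the proof of Proposition 1, (S-II) the proof of Theorem 2, and (S-III) the derivation of Eq. (9) and Proposition 3.

---

# Supplemental Material

## S-I. One-way doublers

Let $x\in\mathbb C^L$ be the fundamental wave at the input ports. It is independent of $S_2$. The law of $S_2$ is invariant under unitary rotations of the output ports, so $P_{2f}$ is distributed as $|\mu|^2|t_2|^2\sum_j|x_j|^4$, with $t_2$ independent of $x$.

By invariance under rotations of the input ports, $x$ is a random length times an independent uniform unit vector. The ratio

$$\Big\langle\Big(\sum_j|x_j|^4\Big)^k\Big\rangle\Big/\big\langle|x_1|^{4k}\big\rangle$$

does not depend on the law of that length. We may therefore evaluate it for a standard Gaussian vector, which gives the last factor of Eq. (6). Finally, $\langle|x_1|^{4k}\rangle=P^{2k}\langle|t_1|^{4k}\rangle$. ∎

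## S-II. Proof of Theorem 2

We first construct an approximate steady state from about $\ln M$ Gaussian vectors, leaving out the detector. We then show that it obeys the power balance. Finally we restore the detector and check that the resulting cavity has the law (1).

### A. Conventions and a concentration lemma

We may assume $q\ge1/2$. Put $\ell=\lceil\ln M/\ln(1/q)\rceil$, so that $q^\ell\le1/M$ and $\ell$ is comparable to $\ln M$. We may also assume $8\ell\le\sqrt M$. The remaining values of $M$ are covered by enlarging $C$, since $|b|\le|s|/(1-q)$ and $|\sigma|\le\sqrt{P_0}/(1-q)$.

The notation $X=O(y)$ means $\langle|X|^p\rangle^{1/p}\le C_py$ for every $p$. By Hölder's inequality, such estimates can be multiplied. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ is the operator norm.

Let $Z$ be an array of at most $CM\ell$ independent standard complex Gaussians. Let $c$ range over a ball of radius $C$ and dimension at most $C\ell$. Call a vector $Y(c,Z)$ *admissible* if it is $C$-Lipschitz in $Z$, is $C|Z|$-Lipschitz in $c$, and satisfies $\langle|Y|^2\rangle\le CM$.

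**Lemma.** *For admissible $X$ and $Y$, with averages taken at fixed $c$,*

$$\sup_c\big||Y|-\langle|Y|^2\rangle^{1/2}\big|=O(\ell),\qquad\sup_c\big|X^{\mathsf T}Y-\langle X^{\mathsf T}Y\rangle\big|=O(\ell\sqrt M).\tag{S1}$$

*Proof.* At fixed $c$, Gaussian concentration for Lipschitz functions [13] shows that $||Y|-\langle|Y|^2\rangle^{1/2}|$ exceeds $x$ with probability at most $Ce^{-x^2/C}$. A net of mesh $1/M$ has at most $(CM)^{C\ell}\le e^{C'\ell^2}$ points. A union bound gives $O(\ell)$ on the net. Moving off the net costs $O(1)$, because $|Z|=O(\sqrt{M\ell})$. This proves the first estimate.

It follows that $|Y|^2-\langle|Y|^2\rangle=O(\ell\sqrt M)$ uniformly in $c$. Applying this to $\bar X+i^kY$ for $k=0,\dots,3$ and polarizing gives the second estimate. ∎

### B. Construction without the detector

In this subsection and the next, the waves live on the first $N=M-1$ ports. We suppress the harmonic index where possible.

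For each harmonic, take independent standard complex Gaussian vectors $w_t\in\mathbb C^M$ and $z_t\in\mathbb C^N$, for $t=1,\dots,\ell$. They form the columns of matrices $W$ and $Z$. We build orthonormal families $h_k\in\mathbb C^N$ and $e_k\in\mathbb C^M$, for $k\le2\ell$.

Start from $b^{(0)}=0$. At step $t$, put $a^{(t)}=F(b^{(t-1)})+s$, and do the following for each harmonic.

1. Choose $h_{2t-1}$ so that $\overline{a^{(t)}}\in\operatorname{span}(h_1,\dots,h_{2t-1})$. Let $e_{2t-1}$ be $w_t$ orthonormalized against the earlier $e_k$.
2. Put $x^{(t)}=\sum_{k\le2t-1}\bar e_k\,h_k^{\mathsf T}a^{(t)}$.
3. Choose $e_{2t}$ so that $Dx^{(t)}\in\operatorname{span}(e_1,\dots,e_{2t})$. Let $h_{2t}$ be $z_t$ orthonormalized against the earlier $h_k$.
4. Put $b^{(t)}=\sum_{k\le2t}h_k\,e_k^\dagger Dx^{(t)}$.

Each choice is made by a fixed measurable rule, using only variables already drawn.

Let $H$ and $E$ have columns $h_k$ and $e_k$, and put $V=HE^\dagger$. Vectors added after step $t$ are orthogonal to $\overline{a^{(t)}}$ or $Dx^{(t)}$, respectively. Hence $b^{(t)}=VDV^{\mathsf T}a^{(t)}$ for every $t$, and the $b^{(t)}$ are iterates of a single $q$-contraction. The final vectors $\tilde a=a^{(\ell)}$ and $\tilde b=b^{(\ell)}$ therefore satisfy

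$$|\tilde a|,\ |\tilde b|\le\frac{|s|}{1-q},\qquad|\tilde a-F(\tilde b)-s|\le q^\ell|s|\le\sqrt{P_0/M}.\tag{S2}$$

Define coordinates $u=H^{\mathsf T}\tilde a$ and $v=E^\dagger D\bar Eu$. By construction,

$$\tilde a=\bar Hu,\qquad D\bar Eu=Ev,\qquad\tilde b=Hv.\tag{S3}$$

The subscripts $\mathrm o$ and $\mathrm e$ will select odd and even columns or components.

Given the past, $z_t$ has a component of length $O(\sqrt\ell)$ in the span of the earlier $h_k$. Its remaining component has direction $h_{2t}$ and length $\sqrt M+O(1)$. The same reasoning applies to $w_t$. Summing the squared errors over the columns gives

$$|\sqrt MH_{\rm e}-Z|=O(\ell),\qquad|\sqrt ME_{\rm o}-W|=O(\ell).\tag{S4}$$

For fixed $y,y'\in\mathbb C^\ell$ we have $\langle(\bar Wy')^{\mathsf T}D\bar Wy\rangle=0$ and $\langle|D\bar Wy|^2\rangle=M\tau|y|^2$. The Lemma and (S4) then give

$$\|E_{\rm o}^\dagger D\bar E_{\rm o}\|=O(\ell/\sqrt M),\qquad\sup_{|y|\le1}\big||D\bar E_{\rm o}y|-\sqrt\tau\,|y|\big|=O(\ell/\sqrt M).\tag{S5}$$

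### C. The power balance

Put $c_n=v_{n,\rm e}/\sqrt M$. By (S2), $c=(c_1,\dots,c_K)$ lies in a fixed ball. Write $Zc$ for the array whose $n$th harmonic is $Z_nc_n$.

For deterministic $c$, the vectors $(Zc)[j]$ are independent copies of $g_{\hat\sigma}$, where $\hat\sigma_n=|c_n|$. The vectors $Y_n=F(Zc)_n+s_n$ are admissible.

The substitution $Z_m\to e^{im\theta}Z_m$, made for all $m$, preserves the law of $Z$. By (B), it multiplies $F(Zc)_n$ by $e^{in\theta}$ and $(Z_ny)^{\mathsf T}F(Zc)_n$ by $e^{2in\theta}$. Both quantities therefore have mean zero. It follows that

$$\langle(Z_ny)^{\mathsf T}Y_n\rangle=0,\qquad\tau_n\langle|Y_n|^2\rangle=M\mathcal A_n(\hat\sigma)^2 .$$

The Lemma is uniform in $(c,y)$, so for our random $c$ it gives

$$|Z_n^{\mathsf T}Y_n|=O(\ell\sqrt M),\qquad|Y_n|=O(\sqrt M),\qquad\sqrt{\tau_n}\,|Y_n|=\sqrt M\mathcal A_n(\hat\sigma)+O(\ell).\tag{S6}$$

We now bound the components produced by reciprocity. With norms taken over all harmonics,

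$$|\tilde b-Zc|\le|v_{\rm o}|+O(\ell),\qquad|v_{\rm o}|\le|u_{\rm e}|+O(\ell),\qquad|u_{\rm e}|\le q\,|\tilde b-Zc|+O(\ell).$$

These three inequalities are obtained as follows.

- The first uses $\tilde b=H_{\rm e}v_{\rm e}+H_{\rm o}v_{\rm o}$ and (S4).
- The second uses $v_{\rm o}=E_{\rm o}^\dagger D(\bar E_{\rm o}u_{\rm o}+\bar E_{\rm e}u_{\rm e})$, together with (S5) and $\|D\|\le1$.
- For the third, $u_{\rm e}=H_{\rm e}^{\mathsf T}\tilde a$. By (S2) and (A), $|\tilde a-Y|\le q|\tilde b-Zc|+O(1)$. By (S4) and (S6), $H_{\rm e}^{\mathsf T}Y_n=O(\ell)$.

Since $q<1$, the inequalities close and give

$$|\tilde b-Zc|,\quad|v_{\rm o}|,\quad|u_{\rm e}|,\quad|\tilde a-Y|\ =\ O(\ell).\tag{S7}$$

For each harmonic, the following equalities hold up to errors $O(\ell)$, by (S3) and (S5)–(S7):

$$\sqrt M\hat\sigma_n=|v_{\rm e}|\approx|v|=|D\bar Eu|\approx|D\bar E_{\rm o}u_{\rm o}|\approx\sqrt{\tau_n}\,|u_{\rm o}|\approx\sqrt{\tau_n}\,|\tilde a_n|\approx\sqrt{\tau_n}\,|Y_n|\approx\sqrt M\mathcal A_n(\hat\sigma).$$

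Thus $\hat\sigma$ solves Eq. (4) up to an error $O(\ell/\sqrt M)$. By Eq. (5),

$$|\hat\sigma-\sigma|=O(\ell/\sqrt M).\tag{S8}$$

### D. Restoring the detector

For each harmonic, take further independent standard complex Gaussians $\zeta_1,\dots,\zeta_\ell$, and put $\hat z_t=(z_t,\zeta_t)\in\mathbb C^M$. Define $\hat h_{2t-1}=(h_{2t-1},0)$. Let $\hat h_{2t}$ be $\hat z_t$ orthonormalized against the earlier $\hat h_k$.

By induction, the first $N$ components of $\hat h_k$ lie in $\operatorname{span}(h_1,\dots,h_k)$. The $\hat h_k$ are therefore orthonormal, and their matrix has the form

$$\hat H=\begin{pmatrix}HB\\ \eta^{\mathsf T}\end{pmatrix}.$$

Here $B$ is upper triangular with positive diagonal, and $\eta_{\rm o}=0$.

Choose $U$ uniformly among the unitary matrices with $UE=\hat H$, independently for each harmonic. **The resulting $U_n$ are independent and Haar distributed.**

To see this, let $\nu_k$ be the uniform measure on the unitaries that satisfy $Ue_i=\hat h_i$ for $i\le k$. In each pair $(e_k,\hat h_k)$, one vector is determined by the past. The other is uniform on the unit sphere orthogonal to its predecessors.

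Under $\nu_{k-1}$, the image or preimage of the determined vector has exactly this uniform law. Conditioning on that image or preimage gives $\nu_k$. The average of $\nu_k$ given the past is therefore $\nu_{k-1}$. Apply this to the product measure over harmonics, in the order of construction. The final measure averages to the initial one, which is the product of Haar measures.

Next we estimate $\eta$ and $B$. Given the past, $\hat h_{2t}$ is uniform on a sphere of complex dimension at least $M/2$. Hence $\eta_{2t}=O(M^{-1/2})$ and $|\eta|=O(\sqrt{\ell/M})$.

The last component of the orthonormalization formula reads

$$r_t\,\eta_{2t}=\zeta_t-\sum_{k<2t}\eta_k\,\hat h_k^\dagger\hat z_t ,$$

where the normalizing length is $r_t=\sqrt M+O(1)$. Given the past, the sum is Gaussian with variance at most $|\eta|^2$. Thus $\sqrt M\eta_{2t}-\zeta_t=O(\sqrt{\ell/M})$, and

$$|\sqrt M\eta_{\rm e}-\zeta|=O(\ell/\sqrt M).\tag{S9}$$

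Orthonormality gives $B^\dagger B=I-\bar\eta\eta^{\mathsf T}$. Its determinant is $\prod_kB_{kk}^2=1-|\eta|^2$, and each $B_{kk}\le1$. Hence $0\le1-B_{kk}\le|\eta|^2$.

Taking the trace shows that the off-diagonal part of $B$ has squared norm

$$\sum_k(1-B_{kk}^2)-|\eta|^2\le-\ln(1-|\eta|^2)-|\eta|^2\le|\eta|^4,$$

provided $|\eta|^2\le1/2$. Otherwise we use $\|B-I\|\le2$. In both cases,

$$\|B-I\|\le4|\eta|^2=O(\ell/M).\tag{S10}$$

### E. Comparison with the true steady state

Put $\delta=\ell^{3/2}/\sqrt M$. By (S3), (S7) and (S10),

$$\big|(\tilde a,0)-\overline{\hat H}u\big|\le\|B-I\|\,|u|+|\eta|\,|u_{\rm e}|=O(\delta).$$

Since $U^{\mathsf T}\overline{\hat H}=\bar E$, the matrix $S=UDU^{\mathsf T}$ acts as

$$S(\tilde a,0)=UD\bar Eu+O(\delta)=\hat Hv+O(\delta)=(\tilde b,\ \zeta^{\mathsf T}c)+O(\delta).$$

The last step uses (S9) and (S10).

Let $b^\circ$ have harmonics $b_n^\circ=(\tilde b_n,\zeta_n^{\mathsf T}c_n)$. Because $F_M=0$ and $s[M]=0$, the preceding formula and (S2) give $|S(F(b^\circ)+s)-b^\circ|=O(\delta)$. The map $b\mapsto S(F(b)+s)$ is a $q$-contraction, so its fixed point satisfies

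$$|b-b^\circ|=O(\delta).\tag{S11}$$

The construction in subsection B did not use $\zeta$, so $c$ is independent of $\zeta$. Consequently $\zeta_n^{\mathsf T}c_n=\hat\sigma_n\gamma_n$, where the $\gamma_n$ are independent standard complex Gaussians that are independent of $c$. Equations (S8) and (S11) now prove part (a).

For part (b), use (S7), (S11) and the Cauchy–Schwarz inequality to replace $b[j]$ by $(Zc)[j]$ for $j\le N$. This changes the port average by $O(\ell/\sqrt M)$. The detector term contributes $O(1/M)$, by part (a).

Apply the second estimate of (S1) with $X=(1,\dots,1)$ and $Y_j=\varphi_j((Zc)[j])-\varphi_j(0)$. This replaces each $\varphi_j((Zc)[j])$ by its mean under $g_{\hat\sigma}$, at a total cost $O(\ell/\sqrt M)$. Finally, (S8) replaces $\hat\sigma$ by $\sigma$ at the same cost. ∎

## S-III. Solutions of the power balance

### A. Weak drive

Let $\epsilon=\sqrt{P/M}$, and write $g=g_\sigma$. Equation (5) gives $|\sigma|=O(\epsilon)$. In mean square, each load returns $rg_n+O(\epsilon^2)$ at harmonic $n$. Equation (4) then yields the first formula of Eq. (9), and also $\sigma_n=O(\epsilon^2)$ for $n\ge2$.

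At the second harmonic, each load therefore returns $rg_2+\chi g_1^2/\sqrt2+O(\epsilon^3)$. The two displayed terms are uncorrelated, and $\langle|g_1|^4\rangle=2\sigma_1^4$. This gives the second formula.

### B. Piecewise linear diodes

Equation (5) also holds for square-summable sequences. There is thus a unique solution $\sigma^\infty$ for $K=\infty$. If $\Pi_K$ keeps the first $K$ harmonics, the solution at finite $K$ satisfies $\sigma^K=\Pi_K\mathcal A(\sigma^K)$. Hence

$$|\sigma^K-\sigma^\infty|\le\frac{|(1-\Pi_K)\sigma^\infty|}{1-q}\to0 .$$

Now take $K=\infty$. The waveform $g(\theta)$ is a stationary Gaussian process with covariance

$$G(\theta)=\sum_{n\ge1}\sigma_n^2\cos n\theta=G(0)\cos\psi(\theta),$$

which defines $\psi$. The classical absolute moment formula [14] gives

$$\langle|g(0)||g(\theta)|\rangle=G(0)\Big[\cos\psi+\frac2\pi(\sin\psi-\psi\cos\psi)\Big].\tag{S12}$$

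The cosine coefficients of the left side are the mean harmonic powers of $|g(\theta)|$. Multiplying Eq. (4) by $\cos n\theta$ and summing over $n$ therefore gives

$$G(\theta)=\kappa\,\langle|g(0)||g(\theta)|\rangle+\frac{\tau P}{M}\cos\theta+\text{const}.$$

Subtract this from its value at $\theta=0$. The result is the first part of Eq. (11), with $\lambda=\tau P/(MG(0))$. The second part holds because $G$ has no constant term. Fourier inversion gives Eq. (10).

The left side of the first equation in (11) increases strictly from 0 to 2 on $[0,\pi]$. Thus $\lambda\le1$, and $\int_0^\pi\cos\psi\,d\theta$ decreases strictly with $\lambda$. At $\lambda=0$ this integral equals $\pi$.

For $0<\psi<\pi$, the Cauchy–Schwarz inequality makes the bracket in (S12) less than one. At $\lambda=1$ this forces $\psi>\theta$ for $0<\theta<\pi$, so the integral is negative. There is therefore exactly one root $\lambda\in(0,1)$. The same argument applies at $\kappa=1$, and strict monotonicity makes the solution continuous in $\kappa$ up to that point.

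Since $\psi(\pi)<\pi$, the function $\cos\psi$ is analytic on $(0,\pi]$ and even about $\pi$. Only $\theta=0$ contributes to its Fourier asymptotics. Near that point, $\sin\psi-\psi\cos\psi=\psi^3/3+O(\psi^5)$.

For $\kappa<1$, inverting Eq. (11) gives a convergent series in $\theta\ge0$:

$$\cos\psi=1-\frac{\lambda\theta^2}{2(1-\kappa)}+\frac{2\kappa\lambda^{3/2}}{3\pi(1-\kappa)^{5/2}}\,\theta^3+O(\theta^4).$$

For $\kappa=1$, it gives a convergent series in $\theta^{2/3}$:

$$\cos\psi=1-\frac12\Big(\frac{3\pi\lambda}4\Big)^{2/3}\theta^{4/3}+O(\theta^{8/3}).$$

By the endpoint expansion of Fourier integrals [15], a term $\theta^\nu$ contributes $-\Gamma(\nu+1)\sin(\pi\nu/2)\,n^{-\nu-1}$ to $\int_0^\pi(\cdot)\cos n\theta\,d\theta$. Inserting $\nu=3$ and $\nu=4/3$ in Eq. (10) gives Eq. (12). ∎
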